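\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\thy}{\mathbb{T}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\ztwo}{\mathbb{Z}/2}
\newcommand{\wisc}{\mathbf{WISC}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\tail}{\mathbf{Tail}}
\newcommand{\tm}{\operatorname{Tm}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\var}{\mathtt{var}}
\newcommand{\app}{\mathtt{app}}
\newcommand{\sub}[1]{\langle #1 \rangle}
\newcommand{\val}{\mathrel{\triangleright}}
\newcommand{\poly}{\mathbf{P}}

\title{Partial Horn Theories and the Role of Choice in $W$-Types with Reductions}
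\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Swan proved that $W$-types with reductions exist in every
  $\Pi W$-pretopos satisfying the weak choice axiom $\wisc$. We show that
  under the same hypothesis every infinitary partial Horn theory has an
  initial model. Such theories may have partial operations and
  conditional equations with infinitely many hypotheses. We use neither
  universes nor a subobject classifier. In particular all varieties have
  free algebras, which proves a conjecture of Swan.

  We also show that the choice hypothesis cannot be dropped, even from
  Swan's original theorem. Without large cardinals, we construct a topos
  with natural number object in which a monic polynomial with reductions
  has no initial algebra. Using Gitik's model, and so relative to large
  cardinals, we show that the same failure is consistent with $\izf$.
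  This proves a second conjecture of Swan.
\end{abstract}

\section{Introduction}

The obvious way to construct an inductive type with equations is to form
the well founded trees over its constructors and then take a quotient. If
a constructor has infinite arity $X$, then applying it in the quotient
requires lifting a function on $X$ along the quotient map, which is an
instance of the axiom of choice. Blass \cite{blass} showed that the
obstacle is real. In Gitik's model of $\zf$ \cite{gitik} there is a
variety with no initial algebra.

In \cite{swan}, Swan introduced \emph{$W$-types with reductions}, whose
only equations identify an element $\sup(y,\alpha)$ with some of its
arguments $\alpha(x)$. They are what is needed for a small object
argument over a codomain fibration. His main theorem
\cite[Theorem 3.19]{swan} constructs them in any $\Pi W$-pretopos
satisfying the axiom of weakly initial sets of covers, $\wisc$. He made
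two conjectures about the limits of this result. The first
\cite[Conjecture 9.1]{swan}, which goes back to a question of Simpson
recorded in \cite{vdbpred}, is that the same hypothesis gives free
algebras for all varieties. The second \cite[Conjecture 9.2]{swan} is
that without choice a monic polynomial with reductions can fail to have
an initial algebra, both in a topos and in $\izf$.

The strongest result we know towards the first conjecture is due to
Fiore, Pitts and Steenkamp \cite{fps}. They construct initial algebras
for many sorted infinitary equational theories, which they call QWI-types,
in toposes with natural number object and universes satisfying $\wisc$.
Their setting has impredicative propositions and lets them define types by
well founded recursion. Neither is available in a general
$\Pi W$-pretopos. They also point out that their class does not obviously
include conditional equations. We know of no earlier proof of either part
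of the second conjecture.

We will prove both conjectures, the first in a stronger form. Our main
result, theorem \ref{thm:main}, is that in a $\Pi W$-pretopos with
$\wisc$ every infinitary \emph{partial Horn theory} has an initial model.
For $W$-types with reductions its hypothesis specialises to Swan's, and it
also covers QWI-types, conditional equations and partial operations. In a
topos the hypothesis can be weakened further (theorem \ref{thm:topos}).
As a consequence all $W$-types with reductions exist in presheaf
assemblies, where \cite{swan} obtains the locally decidable ones.

We then turn to the second conjecture. Swan showed that $W$-types with
reductions need no choice in a boolean topos, and that the monic ones need
none in presheaves over a boolean topos \cite[Sections 4 and 5]{swan}. We
will see that they can fail in \emph{sheaves} over a boolean topos
(theorem \ref{thm:counter}). This is proved in $\zfc$ alone. The version
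for $\izf$ (theorem \ref{thm:izf}) assumes the consistency of a proper
class of strongly compact cardinals.

\subsection{Conventions on the Internal Language}

We reason in the internal language of a $\Pi W$-pretopos $\catc$. We have
dependent sums and products, first order logic, unique choice, effective
quotients and dependent $W$-types \cite{gh}, all stable under pullback.
Every formula defines a subobject and an initial algebra has no proper
subalgebras, so we may prove formulas by induction on a $W$-type. We may
not \emph{define} predicates by recursion, since there is no object of
propositions for the recursion to land in. Lemmas \ref{lem:partialrec} and
\ref{lem:inddef} will take the place of such definitions.

All toposes have a natural number object. The metatheory is $\zfc$,
except in section \ref{sec:izf}. ``Almost all'' means all but finitely
many.

\section{Partial Horn Theories}

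\subsection{Definition}

Partial Horn logic is due to Palmgren and Vickers \cite{pv}. For its
infinitary form in sets see e.g.\ \cite{parker}. We need a version whose
sorts, operations and axioms are all indexed by objects of $\catc$.

A \emph{signature} is a polynomial
$Z \xleftarrow{h} X \xrightarrow{f} Y \xrightarrow{g} Z$. We call the
elements of $Z$ \emph{sorts}, and a type with a map to $Z$ a \emph{sorted
type}. For sorted types $V$ and $M$ we write $M^V$ for the type of sort
preserving functions. Each $y \in Y$ is an operation symbol of sort
$g(y)$, whose arity $X_y$ is sorted by $h$.

\begin{definition}
  A \emph{partial algebra} is a sorted type $M$ with a partial function
  $(y,\beta) \mapsto y^M(\beta)$, defined on a subobject of
  $\Sigma_{y \in Y} M^{X_y}$, such that $y^M(\beta)$ has sort $g(y)$. A
  \emph{homomorphism} is a sort preserving map $\phi \colon M \to N$ such
  that whenever $y^M(\beta)$ is defined, $y^N(\phi \circ \beta)$ is
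  defined and equals $\phi(y^M(\beta))$.
\end{definition}

The next lemma isolates a device from Swan's proof of initiality.

\begin{lemma}
  \label{lem:partialrec}
  Let $W$ be the dependent $W$-type of a signature and $N$ a partial
  algebra. There is a single valued relation
  ${\Downarrow} \subseteq W \times_Z N$ such that
  $\sup(y,\tau) \Downarrow n$ if and only if there is $\beta \in N^{X_y}$
  with $y^N(\beta) = n$ and $\tau(x) \Downarrow \beta(x)$ for all
  $x \in X_y$.
\end{lemma}

\begin{proof}
  Form a dependent $W$-type $D$ over $W \times_Z N$ as follows. Each
  triple $(y,\tau,\beta)$ with $y^N(\beta)$ defined is a constructor over
  $(\sup(y,\tau), y^N(\beta))$. Its arity is $X_y$, with $x$ reindexed to
  $(\tau(x),\beta(x))$. By Lambek's lemma, an element of
  $\Sigma_n D(\sup(y,\tau),n)$ consists of such a $\beta$ and an element
  of $\Pi_x D(\tau(x),\beta(x))$. So by induction on $w$, the type
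  $\Sigma_n D(w,n)$ has at most one element. Hence $D$ is a single valued
  relation, and the description just given is the required equivalence.
\end{proof}

For a sorted type $V$, let $\tm(V)$ be the dependent $W$-type of the
signature extended by a constant $\var(v)$ for each $v \in V$. We write its
other elements as $\app(y,\tau)$, with $\tau \in \tm(V)^{X_y}$, and put
\[
  \hat y := \app(y, \lambda x.\var(x)) \in \tm(X_y).
\]
A valuation $\rho \in N^V$ interprets the new constants in a partial
algebra $N$, so lemma \ref{lem:partialrec} gives an evaluation relation
$t \Downarrow_\rho n$. Note that $\hat y \Downarrow_\beta n$ just says
$y^N(\beta) = n$. By induction on $t$, if $\phi$ is a homomorphism and
$t \Downarrow_\rho m$, then $t \Downarrow_{\phi \circ \rho} \phi(m)$.

An \emph{equation} $s = t$ is a pair of terms of the same sort. It
\emph{holds at $\rho$} if there is $n$ with $s \Downarrow_\rho n$ and
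$t \Downarrow_\rho n$. Thus $t = t$ says that $t$ is defined.

\begin{definition}
  A \emph{partial Horn theory} $\thy$ consists of a signature, an object
  $E$ of \emph{axioms}, and for each $e \in E$ the following data.
  \begin{enumerate}
  \item A sorted type $V_e$, the \emph{context}.
  \item A family $(s_j = t_j)_{j \in J_e}$ of equations in $\tm(V_e)$,
    the \emph{hypotheses}.
  \item An equation $s_e = t_e$ in $\tm(V_e)$, the \emph{conclusion}.
  \end{enumerate}
  A \emph{model} is a partial algebra $N$ such that, for all $e \in E$ and
  $\rho \in N^{V_e}$, if every hypothesis of $e$ holds at $\rho$ then so
  does the conclusion.
\end{definition}

\subsection{Examples}
\label{sec:examples}

The axioms $\hat y = \hat y$, with no hypotheses, make all operations
total. Adding further axioms without hypotheses gives the many sorted
\emph{varieties}, whose initial models are the QWI-types of \cite{fps}.

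A \emph{polynomial with reductions} is a signature with a map
$k \colon R \to X$ such that $g \circ f \circ k = h \circ k$. We call it
\emph{monic} if $f \circ k$ is monic. Its algebras are the total algebras
satisfying $\hat y = \var(k(r))$ for each $r \in R$, where $y = f(k(r))$
\cite[Section 2.2]{swan}. So it is a variety in which every context is an
arity, and its initial model is the $W$-type with reductions.

A relation can be treated as a partial operation into an extra sort that
the axioms force to be a singleton. For instance, the Cauchy reals of
\cite[Section 11.3]{hott} are specified by relations $\sim_\varepsilon$,
a constant for each rational, and an operation $\lim$ of arity
$\mathbb{Q}_{>0}$ that is defined exactly on Cauchy approximations. All the
clauses of that definition are partial Horn axioms. One of them is the
conditional equation saying that $u = v$ if $u \sim_\varepsilon v$ for all
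$\varepsilon$.

\section{Constructing Initial Models in $\Pi W$-Pretoposes}
\label{sec:construction}

\subsection{Review of Cover Bases}

We use cover bases in the form given by \cite[Lemma 3.6]{swan}.

\begin{definition}
  A \emph{cover base} for a family $(B_u)_{u \in U}$ consists of inhabited
  types $I_u$ and surjections $q_i \colon A_i \twoheadrightarrow B_u$ for
  $i \in I_u$, such that the following holds with arbitrary further
  parameters. If $(F_b)_{b \in B_u}$ is a family of inhabited types, then
  there exist $i \in I_u$ and an element of $\Pi_{a \in A_i} F_{q_i(a)}$.

  A \emph{$2$-cover base} is a cover base together with a cover base for
  the family $A_i \times_{B_u} A_{i'}$, indexed by $u \in U$ and
  $i,i' \in I_u$. The axiom $\wisc$ says that every family has a cover
  base.
\end{definition}

Families with cover bases are closed under reindexing and coproduct
\cite[Lemmas 3.7 and 3.8]{swan}. They are also closed under fibrewise sums
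$B_u + B'_u$, using the covers $A_i + A'_{i'}$. A constant family with
fibre $1 + \dots + 1$ or $0$ has the identity as a cover base.

A \emph{rule system} on an object $S$ is an object $U$ of rules, where each
rule $u$ has a conclusion in $S$ and a family of premises $(p_b)_{b \in B_u}$
in $S$. A subobject of $S$ is \emph{closed} if it contains the conclusion
of every rule whose premises it contains. The following use of $\wisc$ is
due to Van den Berg and Moerdijk \cite{vdbm}; see also
\cite[Section 7]{vdbpred}.

\begin{lemma}
  \label{lem:inddef}
  If $(B_u)_{u \in U}$ has a cover base, then there is a least closed
  subobject of $S$.
\end{lemma}

\begin{proof}
  Let $D$ be the dependent $W$-type over $S$ with a constructor over the
  conclusion of $u$ for each $u \in U$ and $i \in I_u$. Its arity is
  $A_i$, with $a$ reindexed to $p_{q_i(a)}$. The image of $D \to S$ is
  closed, by the cover base property applied to the family
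  $(D(p_b))_{b \in B_u}$. It lies in every closed subobject, by induction
  on $D$ and surjectivity of the $q_i$.
\end{proof}

\subsection{Construction of the Initial Model}

Fix a partial Horn theory $\thy$. Put $\Gamma := Y + E$ and $V_y := X_y$,
so that $(V_\gamma)_{\gamma \in \Gamma}$ lists all arities and contexts.
We assume that this family has a $2$-cover base, with covers
$q_i \colon A_i \twoheadrightarrow V_\gamma$ for $i \in I_\gamma$. We also
assume that $(J_e)_{e \in E}$ has a cover base. Each $A_i$ is sorted via
$q_i$.

\subsubsection{Outline}

As in \cite{swan}, we take trees that branch over the covers $A_i$, and
quotient by a partial equivalence relation. A reduction equation has depth
one and can be imposed directly on such trees. For a general axiom we would
need to substitute trees for the variables of an infinite term. This is not
an operation on trees, because a lifted valuation offers many trees for
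each variable, and a cover would have to be chosen at every node of the
term.

We avoid this by making substitution a \emph{constructor}. Every term $t$
in context $V_\gamma$ becomes a node with arity $A_i$. The rules of the
partial equivalence relation then unfold such a node one layer at a time,
so that a proof by induction on $t$ needs only one cover at each step.

\subsubsection{The Underlying Object}

Let $W$ be the dependent $W$-type over $Z$ generated as follows. Given
$\gamma \in \Gamma$, $t \in \tm(V_\gamma)$, $i \in I_\gamma$ and
$\alpha \in W^{A_i}$, there is an element $t\sub{\alpha}$ of $W$ with the
same sort as $t$. We call $(i,\alpha)$ a \emph{substitution for $\gamma$},
and leave $\gamma$ and $i$ implicit in the notation.

Given such an $\alpha$, a family $\tau \in \tm(V_\gamma)^{X_y}$ and
$i' \in I_y$, we define a substitution for $y$ by
\[
  \tau\sub{\alpha}_{i'} := \lambda a \in A_{i'}.\;
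  \tau(q_{i'}(a))\sub{\alpha}.
\]
Given a relation $\sim$ on $W$ and two substitutions $(i,\alpha)$ and
$(i',\alpha')$ for the same $\gamma$, we write $\alpha \approx \alpha'$ if
$\alpha(a) \sim \alpha'(a')$ for all
$(a,a') \in A_i \times_{V_\gamma} A_{i'}$.

Let ${\sim} \subseteq W \times_Z W$ be the least relation closed under the
following rules.
\begin{enumerate}
\item[(R1)] Symmetry and transitivity.
\item[(R2)] If $t\sub{\alpha} \sim t\sub{\alpha}$ and $q_i(a) = q_i(a')$,
  then $\alpha(a) \sim \alpha(a')$.
\item[(R3)] If $\alpha \approx \alpha'$ and
  $t\sub{\alpha} \sim t\sub{\alpha}$, then
  $t\sub{\alpha} \sim t\sub{\alpha'}$.
\item[(R4)] If $\alpha \approx \alpha$ and $a \in A_i$, then
  $\var(q_i(a))\sub{\alpha} \sim \alpha(a)$.
\item[(R5)] Let $w = \app(y,\tau)\sub{\alpha}$ and
  $w' = \hat y\sub{\tau\sub{\alpha}_{i'}}$. If $\alpha \approx \alpha$
  and $w \sim w$, then $w \sim w'$. If $\alpha \approx \alpha$ and
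  $w' \sim w'$, then $w \sim w'$.
\item[(R6)] If $\alpha$ is a substitution for $e \in E$,
  $\alpha \approx \alpha$, and $s_j\sub{\alpha} \sim t_j\sub{\alpha}$ for
  all $j \in J_e$, then $s_e\sub{\alpha} \sim t_e\sub{\alpha}$.
\end{enumerate}
The premises of each rule are indexed by a finite sum of types of the form
$1$, $A_i \times_{V_\gamma} A_{i'}$ and $J_e$. So $\sim$ exists by lemma
\ref{lem:inddef}.

Put $W' := \{w \in W \mid w \sim w\}$ and $M := W'/{\sim}$, and write $[w]$
for the class of $w$. We say that a substitution $\alpha$ for $\gamma$
\emph{represents} $\rho \in M^{V_\gamma}$ if, for all $a \in A_i$, we have
$\alpha(a) \in W'$ and $[\alpha(a)] = \rho(q_i(a))$.

\begin{lemma}
  \label{lem:rep}
  \begin{enumerate}
  \item Every $\rho \in M^{V_\gamma}$ is represented by some substitution.
  \item If $\alpha$ and $\alpha'$ represent the same $\rho$, then
    $\alpha \approx \alpha'$.
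  \item If $\alpha \approx \alpha$, then $\alpha$ represents a unique
    $\rho$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For the first part, apply the cover base property to the types
  $\{w \in W' \mid [w] = \rho(v)\}$. The second holds because quotients are
  effective. For the third, each $\alpha(a)$ lies in $W'$ and
  $a \mapsto [\alpha(a)]$ is constant on the fibres of the surjection
  $q_i$.
\end{proof}

\subsubsection{The Model Structure}

Given $\beta \in M^{X_y}$, we say $y^M(\beta)$ is defined if
$\hat y\sub{\alpha} \in W'$ for some $\alpha$ representing $\beta$. In that
case we put $y^M(\beta) := [\hat y\sub{\alpha}]$. By lemma \ref{lem:rep}
and (R3), any other representative gives an element of $W'$ with the same
class. So $M$ is a partial algebra.

\begin{lemma}
  \label{lem:eval}
  Suppose $\alpha$ represents $\rho \in M^{V_\gamma}$, and let
  $t \in \tm(V_\gamma)$. Then $t \Downarrow_\rho m$ if and only if
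  $t\sub{\alpha} \in W'$ and $[t\sub{\alpha}] = m$.
\end{lemma}

\begin{proof}
  Note that $\alpha \approx \alpha$. We use induction on $t$. If
  $t = \var(v)$, take $a$ with $q_i(a) = v$. By (R4),
  $t\sub{\alpha} \sim \alpha(a)$, and $[\alpha(a)] = \rho(v)$.

  If $t = \app(y,\tau)$, take any $i' \in I_y$ and put
  $\alpha' := \tau\sub{\alpha}_{i'}$. By the inductive hypothesis and
  surjectivity of $q_{i'}$, we have $\tau(x) \Downarrow_\rho \beta(x)$ for
  all $x$ exactly when $\alpha'$ represents $\beta$. Hence
  $t \Downarrow_\rho m$ holds exactly when both of the following do.
  \begin{enumerate}
  \item $\alpha'$ represents some $\beta$.
  \item $\hat y\sub{\alpha'} \in W'$ and $[\hat y\sub{\alpha'}] = m$.
  \end{enumerate}
  The second condition implies the first, by (R2) and lemma
  \ref{lem:rep}. By (R5), the second is equivalent to
  $t\sub{\alpha} \in W'$ and $[t\sub{\alpha}] = m$.
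\end{proof}

\begin{lemma}
  \label{lem:model}
  $M$ is a model of $\thy$.
\end{lemma}

\begin{proof}
  Let $\rho \in M^{V_e}$, and let $\alpha$ represent it. By lemma
  \ref{lem:eval} and effectiveness of quotients, an equation $s = t$ holds
  at $\rho$ if and only if $s\sub{\alpha} \sim t\sub{\alpha}$. Now apply
  (R6).
\end{proof}

\subsubsection{Proof of Initiality}

Let $N$ be a model of $\thy$. We make $N$ a partial algebra for the
signature that defines $W$. The constructor $(\gamma,t,i)$ sends
$\beta \in N^{A_i}$ to $n$ when $\beta = \rho \circ q_i$ for some $\rho$
with $t \Downarrow_\rho n$. This is single valued because $q_i$ is
surjective. Lemma \ref{lem:partialrec} now gives a single valued relation
${\val} \subseteq W \times_Z N$.

Write $\alpha \val \rho$ if $\alpha(a) \val \rho(q_i(a))$ for all
$a \in A_i$. There is at most one such $\rho$ for each $\alpha$, and
\begin{equation}
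  \label{eq:val}
  t\sub{\alpha} \val n \quad\Longleftrightarrow\quad
  \exists \rho.\; \alpha \val \rho \;\wedge\; t \Downarrow_\rho n.
\end{equation}

\begin{lemma}
  \label{lem:sound}
  If $w \sim w'$, then there is $n \in N$ with $w \val n$ and
  $w' \val n$.
\end{lemma}

\begin{proof}
  Write $w \equiv w'$ for the conclusion. It suffices to show that
  $\equiv$ is closed under the rules.

  First suppose that $\alpha(a) \equiv \alpha'(a')$ for all
  $(a,a') \in A_i \times_{V_\gamma} A_{i'}$. Over each $v \in V_\gamma$ the
  fibres of $q_i$ and $q_{i'}$ are inhabited. Since $\val$ is single valued,
  all the $\alpha(a)$ and $\alpha'(a')$ over $v$ therefore have one common
  value. By unique choice there is $\rho$ with $\alpha \val \rho$ and
  $\alpha' \val \rho$. So in rules (R3) to (R6) we may assume that we have
  such a $\rho$. By \eqref{eq:val}, $t\sub{\alpha} \val n$ is then
  equivalent to $t \Downarrow_\rho n$, and likewise for $\alpha'$.

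  This gives (R3) and (R4) directly, and (R6) because $N$ is a model. Rule
  (R1) holds because $\val$ is single valued. For (R2), if $t\sub{\alpha}$
  has a value then $\alpha \val \rho$ for some $\rho$, and $\alpha(a)$ and
  $\alpha(a')$ both have the value $\rho(q_i(a))$.

  For (R5), surjectivity of $q_{i'}$ shows that
  $\tau\sub{\alpha}_{i'} \val \beta$ if and only if
  $\tau(x) \Downarrow_\rho \beta(x)$ for all $x$. So $w \val n$ and
  $w' \val n$ are both equivalent to the existence of such a $\beta$ with
  $y^N(\beta) = n$. If either of $w$ and $w'$ has a value, we conclude that
  $w \equiv w'$.
\end{proof}

\begin{lemma}
  \label{lem:initial}
  There is a unique homomorphism $M \to N$.
\end{lemma}

\begin{proof}
  By lemma \ref{lem:sound} there is a map $\phi \colon M \to N$ with
  $w \val \phi([w])$ for all $w \in W'$. Suppose $y^M(\beta)$ is defined,
  and let $\alpha$ represent $\beta$. Then $\alpha \val \phi \circ \beta$
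  and $\hat y\sub{\alpha} \val \phi(y^M(\beta))$. By \eqref{eq:val},
  $y^N(\phi \circ \beta) = \phi(y^M(\beta))$. So $\phi$ is a homomorphism.

  Let $\psi$ be any homomorphism. We show by induction on $w \in W$ that if
  $w \in W'$ then $w \val \psi([w])$, which gives $\psi = \phi$. Let
  $w = t\sub{\alpha} \in W'$. By (R2) and lemma \ref{lem:rep}, $\alpha$
  represents some $\rho$. The inductive hypothesis gives
  $\alpha \val \psi \circ \rho$. By lemma \ref{lem:eval} we have
  $t \Downarrow_\rho [w]$, and so $t \Downarrow_{\psi \circ \rho} \psi([w])$.
  Now apply \eqref{eq:val}.
\end{proof}

These lemmas give our main result.

\begin{theorem}
  \label{thm:main}
  Let $\catc$ be a $\Pi W$-pretopos.
  \begin{enumerate}
  \item Let $\thy$ be a partial Horn theory in $\catc$. Suppose that the
    family of its arities and contexts has a $2$-cover base, and that the
    family $(J_e)_{e \in E}$ has a cover base. Then $\thy$ has an initial
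    model, which remains initial after pullback to any slice of $\catc$.
  \item If $\wisc$ holds in $\catc$, then every partial Horn theory has
    such an initial model.
  \end{enumerate}
\end{theorem}

\begin{proof}
  $M$ is an initial model by lemmas \ref{lem:model} and
  \ref{lem:initial}. Pullback preserves cover bases and every step of the
  construction, so the same argument applies in each slice. The second part
  follows from the first.
\end{proof}

For a polynomial with reductions, every $J_e$ is empty and the contexts are
a reindexing of $f$. The hypothesis of part 1 is then just a $2$-cover base
for $f$, so both parts of \cite[Theorem 3.19]{swan} are special cases.

\begin{corollary}
  \label{cor:free}
  Let $\thy$ be a partial Horn theory in a $\Pi W$-pretopos satisfying
  $\wisc$. Then there is a free model of $\thy$ on every sorted type, and
  the category of models has coequalisers. In particular,
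  \cite[Conjecture 9.1]{swan} holds.
\end{corollary}

\begin{proof}
  For the free model on $A$, add a constant for each element of $A$, with
  an axiom saying that it is defined. For the coequaliser of
  $\phi,\psi \colon N' \to N$, add such a constant $\underline{n}$ for each
  $n \in N$. Also add the closed equations
  $\app(y,\lambda x.\underline{\beta(x)}) = \underline{y^N(\beta)}$ whenever
  $y^N(\beta)$ is defined, and
  $\underline{\phi(n')} = \underline{\psi(n')}$ for $n' \in N'$. In each
  case take the initial model.
\end{proof}

\section{A Simplification in Toposes}

With power objects we need only one cover base, for the arities, and no
assumption on the axioms. The proof is the solution set argument of
Par\'e and Schumacher \cite{ps}, with the solution set supplied by the
cover base. Given a local operator $\mathsf{j}$, call a model
\emph{separated} if $\mathsf{j}(n = n')$ implies $n = n'$ for elements of
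the same sort. When $\mathsf{j}$ is the identity, every model is separated.

\begin{theorem}
  \label{thm:topos}
  Let $\thy$ be a partial Horn theory in a topos, and suppose that its
  family of arities $(X_y)_{y \in Y}$ has a cover base. Then for every
  local operator, $\thy$ has an initial separated model. In particular it
  has an initial model.
\end{theorem}

\begin{proof}
  A subobject of a partial algebra that is closed under the defined
  operations is a partial algebra. So is a sortwise product of an
  internally indexed family, where an operation is defined when it is
  defined in every factor. By induction on terms, evaluation in a closed
  subobject agrees with evaluation in the whole, and evaluation in a product
  is componentwise. Hence separated models are closed under both
  constructions.

  Let $W$ be the dependent $W$-type with constructors $(y,i)$ of arity
  $A_i$, for $i \in I_y$. Given a separated model $N$, let $(y,i)$ send
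  $\beta \circ q_i$ to $y^N(\beta)$ when the latter is defined. Lemma
  \ref{lem:partialrec} gives a partial function from $W$ to $N$. Its image
  is closed under the operations, by the cover base property. So $N$ has a
  submodel carried by a subquotient of $W$.

  Using power objects, form the object $\Lambda$ of sortwise partial
  equivalence relations on $W$ equipped with a separated model structure on
  the quotient. The product $P$ of this $\Lambda$-indexed family is a
  separated model with a homomorphism to every separated model. Let $M$ be
  the least closed subobject of $P$. Any two homomorphisms out of $M$ with
  the same codomain agree on a closed subobject, and so are equal.
\end{proof}

\begin{corollary}
  For any internal category $\mathcal{C}$ in assemblies, the category of
  internal presheaves on $\mathcal{C}$ has all $W$-types with reductions.
\end{corollary}

\begin{proof}
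  Internal presheaves on $\mathcal{C}$ in the realizability topos form a
  topos. It satisfies $\wisc$, since $\wisc$ is preserved by realizability
  and internal sheaves \cite[Sections 6 and 7]{vdbpred}. Pointwise double
  negation is a universal closure operation on it, whose separated objects
  are the presheaves in assemblies. These are closed under finite limits
  and dependent products. Since the object of sorts $Z$ is separated, an
  object over $Z$ is separated exactly when it is sortwise separated. So the
  algebras in presheaf assemblies are the separated models of the variety
  in section \ref{sec:examples}, and theorem \ref{thm:topos} applies.
\end{proof}

\section{A Topos without $W$-Types with Reductions}
\label{sec:counter}

\subsection{The Polynomial}
\label{sec:poly}

For an object $A$ of a topos, let $\poly_A$ be the polynomial with
reductions
\[
  1 \xrightarrow{\;k\;} 1 + 1 \xrightarrow{\;f\;} A + \Omega, \qquad Z = 1,
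\]
where $k$ is the second inclusion and $f$ is constant at
$\top \in \Omega$. It is monic. An algebra is an object $W$ with a map
$\eta \colon A \to W$ and an operation $c(\varphi,a,b) \in W$. This takes a
proposition $\varphi$ and partial elements $a,b \in W^\varphi$, and
satisfies $c(\top,a,b) = b$.

In sheaves on a space, $c$ amounts to sections $c_U(\varphi,a,b) \in W(U)$,
for opens $\varphi \subseteq U$ and $a,b \in W(\varphi)$, such that
\[
  c_U(\varphi,a,b)|_{U'} =
  c_{U'}(\varphi \cap U', a|_{\varphi \cap U'}, b|_{\varphi \cap U'}),
  \qquad c_U(U,a,b) = b.
\]
Taking $\varphi = \emptyset$ gives a global section $o$. We also write $o$
for its restrictions. The reduction makes $c$ forget everything about $a$
except its germ around the complement of $\varphi$.

\begin{lemma}
  \label{lem:forget}
  Suppose $U = U' \cup \varphi$, and that $a,a' \in W(\varphi)$ agree on
  $U' \cap \varphi$. Then $c_U(\varphi,a,o) = c_U(\varphi,a',o)$.
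\end{lemma}

\begin{proof}
  The two sides agree on $U'$, and both restrict to $o$ on $\varphi$.
\end{proof}

We will construct a topos in which every object has a finite
\emph{height}, and in which passing to a germ can raise the height of an
element. An initial algebra would have to contain elements of every height.

\subsection{A Boolean Topos of Group Actions}

Let $T := \nat \times \nat$, and fix a bijective pairing function on
$\nat$. The \emph{height} of a node $(n,i)$ is $n$. The \emph{children} of
$t = (n+1,i)$ are the nodes $t_m := (n,\langle i,m \rangle)$ for
$m \in \nat$, so every node has exactly one parent. Write $T_{\le n}$ for
the set of nodes of height at most $n$.

Call $U \subseteq T$ \emph{open} if it contains almost all children of each
of its nodes. This is a variant of the space of Arhangel'ski\u{\i} and
Franklin \cite{af}. A set is closed when it contains every node that has
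infinitely many children in it.

A \emph{star} is a node of positive height together with its children. A
set is \emph{small} if it is contained in a finite union of stars. Only the
centres of these stars can have infinitely many children in the set. So the
closure $\overline{E}$ of a small set $E$ is obtained by adding finitely
many parents of elements of $E$. In particular $\overline{E}$ is small, and
if $E \subseteq T_{\le n}$ then $\overline{E} \subseteq T_{\le n+1}$.

Let $G$ be the group, under pointwise addition, of the functions
$g \colon T \to \ztwo$ such that for each $t$ of positive height,
$g(t_m) = g(t)$ for almost all $m$.

\begin{lemma}
  \label{lem:interp}
  \begin{enumerate}
  \item Let $D$ and $E$ be closed, and let $g \in G$ vanish on $D \cap E$.
    Then some $g' \in G$ agrees with $g$ on $D$ and vanishes on $E$.
  \item If $t \notin \overline{E}$, then some $g \in G$ vanishes on $E$ and
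    has $g(t) = 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $F := D \cup E$, and let $u \colon F \to \ztwo$ be $g$ on $D$ and $0$
  on $E$. For $t \in F$ we have $u(t_m) = u(t)$ for almost all $m$ with
  $t_m \in F$. Indeed, if $t \in D \cap E$ then $g(t_m) = 0$ for almost all
  $m$. If $t$ lies in only one of $D$ and $E$, then only finitely many of
  its children lie in the other.

  Define $g'(t) := u(t')$, where $t'$ is the first node of $F$ in the
  sequence consisting of $t$ and its successive parents. Put $g'(t) := 0$
  if there is no such node. If $t \in F$, then all its children outside $F$
  and almost all its children in $F$ receive the value $u(t)$. If
  $t \notin F$, then almost all its children lie outside $F$ and receive
  the same value as $t$. So $g' \in G$.

  For the second part, apply the first to the closed sets $\{t\}$ and
  $\overline{E}$ and the constant function $1$.
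\end{proof}

A set $E \subseteq T$ \emph{supports} an element $x$ of a $G$-set if every
$g \in G$ vanishing on $E$ fixes $x$. A $G$-set has \emph{height at most
$n$} if each of its elements has a small support contained in $T_{\le n}$.
Let $\mathcal{S}$ be the category of $G$-sets of finite height and
equivariant maps.

\begin{lemma}
  $\mathcal{S}$ is a boolean topos with natural number object. Finite
  limits and colimits are computed as in sets, and the power object of $X$
  is the set of subsets of $X$ that have a small support.
\end{lemma}

\begin{proof}
  The $G$-sets of finite height include those with trivial action, and are
  closed under finite products, finite coproducts, subobjects and
  quotients. The trivial $G$-set $\nat$ is a natural number object.

  Let $X$ have height at most $n$, and let $S \subseteq X$ have a small
  support $E$, which we may take to be closed. We claim that
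  $E \cap T_{\le n+1}$ supports $S$. Let $g$ vanish on this set, and let
  $x \in S$. Then $x$ has a closed small support $D \subseteq T_{\le n+1}$.
  Since $g$ vanishes on $D \cap E$, lemma \ref{lem:interp} gives $g'$
  agreeing with $g$ on $D$ and vanishing on $E$. Hence
  $gx = g'x \in g'S = S$. So $gS \subseteq S$, and equality follows because
  $g$ is its own inverse.

  The subsets of $X$ with small support therefore form a $G$-set of height
  at most $n+1$. It is a power object, because for an invariant relation
  $R \subseteq Y \times X$, any support of $y$ supports the fibre $R_y$.
  The power object of $1$ is $1 + 1$, so $\mathcal{S}$ is boolean.
\end{proof}

Let $G$ act on $T \times \ztwo$ by $g(t,i) := (t, i + g(t))$, and let $A_0$
be the invariant subset $T_{\le 0} \times \ztwo$. The mechanism of our
counterexample is already visible in $\mathcal{S}$.

\begin{proposition}
  \label{prop:boolean}
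  Consider the variety with one operation $\lim$ of arity $\nat$, whose
  value is unchanged when finitely many arguments are changed. In
  $\mathcal{S}$ this variety has no free algebra on $A_0$.
\end{proposition}

\begin{proof}
  In any algebra $W$ with a map $\eta \colon A_0 \to W$, we define elements
  $w_t$ supported by $\{t\}$. At height $0$ put $w_t := \eta(t,0)$. At
  positive height the sequence $(w_{t_m})_m$ is supported by a star, so it
  belongs to the exponential $W^\nat$, and we put $w_t := \lim_m w_{t_m}$.
  If $g(t) = 0$ then $g$ fixes almost all $w_{t_m}$, so it fixes $w_t$.

  Let $N_n := (T_{\le n} \times \ztwo) + \{\ast\}$, with $\eta$ the
  inclusion. Put $\lim \sigma := (t,i)$ if $t \in T_{\le n}$ has positive
  height and $\sigma(m) = (t_m,i)$ for almost all $m$. If there is no such
  $(t,i)$, put $\lim \sigma := \ast$. This is equivariant by the definition
  of $G$. In $N_n$ we have $w_t = (t,0)$ for all $t \in T_{\le n}$.

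  Suppose $W$ has height at most $n$, and let $t$ have height $n+2$. By
  lemma \ref{lem:interp}, some $g$ with $g(t) = 1$ fixes $w_t \in W$. Since
  $g$ moves $(t,0)$, there is no homomorphism $W \to N_{n+2}$ under $A_0$.
\end{proof}

\subsection{Passing to Sheaves}

The frame of opens of $T$, with trivial action, is an internal frame in
$\mathcal{S}$, since all of its subsets are invariant. Let $\mathcal{E}$ be
the category of internal sheaves on it. This is a topos with natural number
object \cite{elephant}.

Unwinding the definition, an object of $\mathcal{E}$ is a presheaf $W$ of
$G$-sets on $T$ with the following properties.
\begin{enumerate}
\item There is a single $n$ such that every $W(U)$ has height at most $n$.
\item Sections that agree on an open cover are equal.
\item Every compatible family with a common small support has an
  amalgamation.
\end{enumerate}
Morphisms are equivariant natural transformations. Let $A$ be the constant
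sheaf on $A_0$. A $\poly_A$-algebra is then an object $W$ with an
equivariant map $\eta \colon A_0 \to W(T)$ and equivariant operations $c_U$
as in section \ref{sec:poly}. In particular $o$ is invariant.

Let $U_t$ be the open set consisting of $t$ and its descendants. If $t$ has
positive height, then $\varphi_t := U_t \setminus \{t\}$ is the disjoint
union of the opens $U_{t_m}$.

\begin{lemma}
  \label{lem:wt}
  In any $\poly_A$-algebra $W$ the following clauses define sections
  $w_t \in W(U_t)$, with $w_t$ supported by $\{t\}$.
  \begin{enumerate}
  \item If $t$ has height $0$, then $w_t := \eta(t,0)|_{U_t}$.
  \item Otherwise $w_t := c_{U_t}(\varphi_t,a_t,o)$, where
    $a_t \in W(\varphi_t)$ is the amalgamation of the $w_{t_m}$.
  \end{enumerate}
  Homomorphisms preserve these sections.
\end{lemma}

\begin{proof}
  We use induction on height, the case of height $0$ being clear. The
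  $w_{t_m}$ have disjoint domains and are all supported by the star with
  centre $t$, so $a_t$ exists. Suppose $g(t) = 0$, and take $m_0$ with
  $g(t_m) = 0$ for $m \ge m_0$. The set
  $U' := \{t\} \cup \bigcup_{m \ge m_0} U_{t_m}$ is open, and $ga_t$ agrees
  with $a_t$ on $U' \cap \varphi_t$. By lemma \ref{lem:forget},
  \[
    g w_t = c_{U_t}(\varphi_t, g a_t, o) = w_t.
  \]
  Homomorphisms preserve $\eta$, $c$, restrictions and amalgamations, and so
  preserve $w_t$.
\end{proof}

\begin{lemma}
  \label{lem:test}
  For each $n$ there is a $\poly_A$-algebra $M_n$ in which, for all
  $t \in T_{\le n}$, every $g$ with $g(t) = 1$ moves $w_t$.
\end{lemma}

\begin{proof}
  Let $M_n(U)$ be the set of partial functions from $U$ to $\ztwo$ whose
  domain is a small subset of $T_{\le n}$. The group acts by pointwise
  addition. Each section is supported by its domain, so the height is at
  most $n$. Conversely, if a small set $E$ supports $x$, then
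  $\dom(x) \subseteq \overline{E}$ by lemma \ref{lem:interp}. So the union
  of a compatible family with a common small support has small domain. Hence
  $M_n$ is an object of $\mathcal{E}$.

  Let $\eta(t,i)$ be the partial function $\{t \mapsto i\}$. Let
  $c_U(\varphi,a,b)$ agree with $b$ on $\varphi$. At a node
  $t \in U \setminus \varphi$, let it be defined with value $i$ exactly when
  $t \in T_{\le n}$ has positive height and $a(t_m) = i$ for almost all $m$.
  Its domain is contained in $\dom(b) \cup \overline{\dom(a)}$, and so is
  small. The operation is equivariant by the definition of $G$. It commutes
  with restriction because an open set contains almost all children of its
  nodes. Clearly $c_U(U,a,b) = b$.

  In this algebra $o$ is the empty function. By induction on height,
  $w_t = \{t \mapsto 0\}$ for $t \in T_{\le n}$.
\end{proof}

We can now prove the first part of \cite[Conjecture 9.2]{swan}.

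\begin{theorem}
  \label{thm:counter}
  In the topos $\mathcal{E}$, the monic polynomial with reductions
  $\poly_A$ has no initial algebra, and indeed no weakly initial algebra.
\end{theorem}

\begin{proof}
  Let $W$ be an algebra whose sets of sections have height at most $n$, and
  let $t$ have height $n+2$. Then $w_t \in W(U_t)$ has a small support
  $E \subseteq T_{\le n}$, and $t \notin \overline{E}$. By lemma
  \ref{lem:interp}, some $g$ with $g(t) = 1$ fixes $w_t$. By lemmas
  \ref{lem:wt} and \ref{lem:test}, there is no homomorphism
  $W \to M_{n+2}$.
\end{proof}

It follows that choice cannot be dropped from the small object argument of
\cite[Section 6]{swan} either.

\begin{corollary}
  In $\mathcal{E}$, the family of monomorphisms
  $\varphi + \varphi \rightarrowtail \varphi + 1$, indexed by
  $\varphi \in \Omega$, does not cofibrantly generate an algebraic weak
  factorisation system over the codomain fibration.
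\end{corollary}

\begin{proof}
  A solution of the universal lifting problem against $W \to 1$ is exactly
  an operation $c$ as in section \ref{sec:poly}. So factoring $A \to 1$ in
  such a system would give the free algebra for $c$ on $A$, which is an
  initial $\poly_A$-algebra.
\end{proof}

\section{Failure in $\izf$}
\label{sec:izf}

The previous argument exploits the absence of replacement. In set theory we
use ordinals in place of heights, and then no constants are needed, so we
work with $\poly_0$. We will assume the following principle over $\zf$.

\begin{definition}
  $\tail$ states that for every ordinal $\theta$ there is a function
  assigning to each $\lambda$ with $0 < \lambda \le \theta$ a nonempty set
  $e_\lambda$ of sequences $\nat \to \lambda$, such that the following hold.
  \begin{enumerate}
  \item Any two elements of $e_\lambda$ agree at almost all places.
  \item For all $\sigma \in e_\lambda$ and $m_0 \in \nat$, we have
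    $\sup_{m \ge m_0} (\sigma(m) + 1) = \lambda$.
  \end{enumerate}
\end{definition}

\begin{lemma}[$\zf + \tail$]
  \label{lem:cantor}
  Let $U$ be a nonempty open subset of Cantor space. Then $\poly_0$ has no
  weakly initial algebra in sheaves on $U$.
\end{lemma}

\begin{proof}
  For a finite binary string $s$, let $C_s$ be the corresponding cylinder
  and $p_s := s000\ldots$. Then $\varphi_s := C_s \setminus \{p_s\}$ is the
  disjoint union of the $C_{s0^m1}$, and the $C_{s0^m}$ form a
  neighbourhood base at $p_s$.

  Fix $\theta$ and a function $e$ as in $\tail$. In any algebra $W$, define
  $w_{\lambda,s} \in W(C_s)$ by recursion on $\lambda \le \theta$, for all
  $s$ with $C_s \subseteq U$. Put $w_{0,s} := o$. For $\lambda > 0$ put
  \[
    w_{\lambda,s} := c_{C_s}(\varphi_s, a_\sigma, o),
  \]
  where $\sigma \in e_\lambda$ and $a_\sigma$ is the amalgamation of the
  sections $w_{\sigma(m),s0^m1}$. By lemma \ref{lem:forget}, with
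  $U' = C_{s0^{m_0}}$ for large $m_0$, this does not depend on $\sigma$. So
  the recursion involves no choices. Homomorphisms preserve these sections.

  Let $M_\theta$ be the sheaf of all functions into $\theta + 1$. Let
  $c(\varphi,a,b)$ agree with $b$ on $\varphi$. At a point
  $p \notin \varphi$, let its value be the minimum of $\theta$ and the
  ordinals
  \[
    \sup \{ a(p') + 1 \mid p' \in O \cap \varphi \},
  \]
  where $O$ ranges over the neighbourhoods of $p$. This depends only on
  germs at $p$, so $M_\theta$ is an algebra. In it $o$ is the zero function.
  By induction on $\lambda$ and the second clause of $\tail$, the section
  $w_{\lambda,s}$ takes the value $\lambda$ at $p_s$ and $0$ elsewhere.

  Now fix an algebra $W$ and a cylinder $C_s \subseteq U$. If there is a
  homomorphism $W \to M_\theta$, then $\lambda \mapsto w_{\lambda,s}$ is an
  injection of $\theta + 1$ into $W(C_s)$. By Hartogs' theorem this is
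  impossible for large $\theta$.
\end{proof}

For the next lemma we need the construction of Gitik's model \cite{gitik},
and not only the statement of his theorem. An exposition is given in
\cite{schuerz}. The model is a symmetric extension of a model of $\zfc$ with
a proper class of strongly compact cardinals. We use the following two
features of it.
\begin{enumerate}
\item For each uncountable regular cardinal $\kappa$ of the ground model,
  the forcing adds an injective cofinal sequence
  $g_\kappa \colon \omega \to \kappa$ with a hereditarily symmetric name.
\item Each automorphism in the symmetry group sends this name to a name for
  $\pi \circ g_\kappa$, where $\pi$ is a permutation of $\kappa$ that moves
  only finitely many ordinals.
\end{enumerate}

\begin{lemma}
  \label{lem:gitik}
  Gitik's model satisfies $\tail$.
\end{lemma}

\begin{proof}
  Fix $\theta$. For $\kappa \le \theta$ as above, let $e_\kappa$ be the set
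  of sequences in $\kappa$ that agree with $g_\kappa$ at almost all places.
  Each of these is obtained from $g_\kappa$ by a finite modification from
  the ground model, so it has a hereditarily symmetric name. Since
  $g_\kappa$ is injective, $\pi \circ g_\kappa$ agrees with $g_\kappa$ at
  almost all places. So the canonical name for $\kappa \mapsto e_\kappa$ is
  fixed by the whole group, and this function belongs to the model.

  Let $e_\omega$ consist of the identity. For the remaining limit ordinals
  $\lambda \le \theta$, choose in the ground model increasing cofinal maps
  $\kappa \to \lambda$ with $\kappa$ regular, and compose with the elements
  of $e_\kappa$. For $\lambda = \mu + 1$, use the constant sequence $\mu$.
\end{proof}

This gives the second part of \cite[Conjecture 9.2]{swan}, relative to large
cardinals.

\begin{theorem}
  \label{thm:izf}
  Suppose $\zf + \tail$ is consistent, as it is if $\zfc$ is consistent with
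  a proper class of strongly compact cardinals. Then it is consistent with
  $\izf$ that $\poly_0$ has no initial algebra in the category of sets.
\end{theorem}

\begin{proof}
  The remark about large cardinals is lemma \ref{lem:gitik}. Work in
  $\zf + \tail$, and form the Heyting valued universe over the opens of
  Cantor space. It is a model of $\izf$ \cite{grayson}. Its category of sets
  is equivalent to the category of sheaves, compatibly with restriction to
  opens (see \cite{fourman} or the appendix to \cite{bell}).

  Suppose that for some name $W$, the truth value $U$ of ``$W$ is an initial
  $\poly_0$-algebra'' is nonempty. Then $W$ gives an algebra in sheaves on
  $U$. Every other algebra in sheaves on $U$ is given by a name, so it
  receives homomorphisms from $W$ locally. These are unique, and so glue to
  a homomorphism over $U$. This contradicts lemma \ref{lem:cantor}. Hence the
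  statement that an initial algebra exists has empty truth value, and its
  negation holds in the model.
\end{proof}

\section{Conclusion}

\subsection{Comparison with Earlier Constructions}

The construction in section \ref{sec:construction} combines Swan's trees
over a cover base with the term model of partial Horn logic \cite{pv}. The
explicit substitutions allow both to be handled by a single inductively
defined relation. The constructions of \cite{fps} and \cite{pitts} instead
take a colimit of approximations indexed by sizes, and Van den Berg
\cite{vdbord} has recently proved initial algebra theorems by recursion on
constructive ordinals in cocomplete categories. Those methods apply to
abstract endofunctors preserving suitable colimits, which ours does not. On
the other hand, they need colimits or universes in which to form the
approximations, and a $\Pi W$-pretopos need not have these.

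Blass' counterexample \cite{blass}, adapted to higher inductive types in
\cite{ls}, rests on Gitik's model. It cannot be presented as a $W$-type with
reductions, because those all exist in $\zf$. Proposition
\ref{prop:boolean} shows that large cardinals are not needed to make free
algebras fail in a boolean topos. The topos $\mathcal{S}$ uses the method of
permutation models \cite{jech}. A hierarchy of sets that climbs one step with
each power set is familiar from Monro's models \cite{monro}. Roberts
\cite{roberts} used an unbounded topos of group actions to refute $\wisc$.
By theorem \ref{thm:main}, $\wisc$ also fails in both $\mathcal{S}$ and
$\mathcal{E}$.

\subsection{Directions for Future Work}

Kov\'acs \cite[Section 4.6]{kovacs} has conjectured that infinitary quotient
inductive-inductive types can be constructed from $\wisc$. Individual
definitions of this kind can be turned into partial Horn theories by
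replacing each dependent sort with its total space and projections, following
Cartmell \cite{cartmell}. Theorem \ref{thm:main} then applies. We have not
carried out this translation for Kov\'acs' formal theory of signatures, and so
we do not claim his conjecture.

We have shown that $\wisc$ cannot simply be omitted, but not that it is the
weakest sufficient hypothesis. We also leave open whether the large cardinals
in theorem \ref{thm:izf} are necessary.

\end{document}
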